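\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\d}{\text{d}}

\begin{document}

\title{Departure from Brody statistics for random points on fractals,
and an exact Poisson-to-Wigner crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The nearest-neighbor spacings of random points on a self-similar set of
dimension $D$ have been claimed to follow the Brody distribution with
parameter $D-1$. We derive the true asymptotic distribution under the open
set condition, and prove that its distance from the whole Brody family equals,
up to constant factors, a lacunarity of the set. The distance vanishes only
if the set lies in a plane of its own dimension. On the Koch curves it is of
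exact order $\min(D-1,2-D)$, and for all but a discrete set of angles the
spacing distribution has no limit at all. For an arbitrary measure, an exact
Brody law with noninteger parameter $q$ forces the information dimension to
exceed $q+1$ by a definite amount. We also construct an explicit family of
planar densities that realizes the Poisson-to-Wigner crossover with exact
Brody statistics.
\end{abstract}

\maketitle

The Brody distribution \cite{Brody} is the most familiar interpolation between
the Poisson and Wigner spacing laws of quantum chaos. Writing $\beta=q+1$, it is
\be\label{brody}
P_B(S;q)=\gamma_B\,\beta S^{\beta-1}\exp(-\gamma_BS^\beta),\qquad
\gamma_B=[\Gamma(1+1/\beta)]^\beta ,
\ee
where $S$ is the spacing in units of its mean. Both end points have a geometric
meaning. The case $q=0$ is the nearest-neighbor spacing distribution (NNSD) of
independent uniform points on a line, and $q=1$ is that of such points in a
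plane. Sakhr and Nieminen \cite{SN1,SN2} extended this picture to intermediate
$q$. They argued that uniform points on a self-similar set of dimension $D$ obey
Eq.~(\ref{brody}) with $q=D-1$, so that the Koch curves give a crossover with
exact Brody statistics. Their numerical fits typically return $D$ to within
one percent, and the model has been taken up in later work
\cite{AbulMagd,Kucharski}.

That derivation, which builds on a formula of Badii and Politi \cite{BP85},
assigns to every ball of radius $r$ centered on the set the probability
$\text{const}\times r^D$. On a fractal, however, the prefactor depends on the
center and on the radius, however small the radius is. Mandelbrot proposed its
fluctuations as a measure of lacunarity \cite{Mandelbrot}, and its log-periodic
oscillations have long been observed \cite{BP84,SFS}. Shank \cite{Shank} found
such an oscillation in the mean spacing on the Cantor set. Cutler and Dawson
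\cite{CD} showed that for a family of fractal measures the logarithm of the
spacing is asymptotically Gaussian. In geometric measure theory, Marstrand
\cite{Marstrand} proved that the prefactor cannot converge in noninteger
dimension, and Chousionis, Prat and Tolsa \cite{CPT} proved a square-function
version of his theorem. To our knowledge, these works do not decide whether a
fluctuating prefactor can still average to a Brody law, or how large the error
is. Fluctuations alone do not settle the matter, as our last result will show.
The aims of this paper are to answer both questions, to work out the Koch
family, and to give a crossover model that is exact. The consequences for
quantum chaos are left to the end.

We first fix the setting. Let $N$ points be drawn independently from a
probability measure $\mu$ on $\R^d$. Let $s_i$ be the distance from the $i$th
point to its nearest neighbor, $\bar s$ the mean of the $s_i$, and $F_N(r)$ the
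fraction of them that exceed $r$. The error of the best Brody fit is
\be\label{Delta}
\Delta_N(\beta)=\inf_{a>0}\,\sup_{r>0}\left|F_N(r)-e^{-(r/a)^\beta}\right|,
\qquad \Delta_N=\inf_{\beta>0}\Delta_N(\beta).
\ee
Since the length $a$ is free, no normalization of the spacings can reduce this
error. Below, $B(x,r)$ is the closed ball, $X$ and $X'$ are independent points
with law $\mu$, and $\av{\cdot}$ is the expectation.

By a self-similar set we mean the attractor $K$ of finitely many (at least two)
contracting similarities $f_i$, with ratios $\rho_i$, that satisfy the open set
condition. That is, some nonempty bounded open set $O$ has disjoint images
$f_i(O)\subset O$. We take $K$ to have diameter one. The dimension $D$ solves
$\sum_i\rho_i^D=1$. Uniform sampling means that $\mu$ is normalized
$D$-dimensional Hausdorff measure on $K$. Equivalently, $X$ has the law of
$f_i(X')$ with $i$ chosen with probability $\rho_i^D$. There is a constant $b$
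such that \cite{Hutchinson}
\be\label{w}
b^{-1}\le w(x,r):=\frac{\mu(B(x,r))}{r^D}\le b\qquad(x\in K,\ 0<r\le1).
\ee
The system is called lattice if the $\rho_i$ are integer powers of one number
$\rho<1$, with the exponents having no common factor. Otherwise we set
$\rho=1/2$. In both cases $\kappa=\rho^{-D}$. Our results are as follows.

(i) \emph{On a self-similar set, $w(X,\rho^nr)$ converges in law as
$n\to\infty$ to a random variable $W_r$. The law of $W_r$ is unchanged by
$r\to\rho r$, and it is independent of $r$ in the nonlattice case. Almost surely,}
\be\label{law}
\sup_{r>0}|F_N(r)-G_N(r)|\to0,\qquad G_N(r)=\av{\exp(-Nr^DW_r)} .
\ee

(ii) \emph{Let $m(r)=\av{W_r}$, and define the lacunarity}
\be\label{Lambda}
\Lambda=\sup_r\Var W_r+\sup_{r,r'}|m(r)-m(r')| .
\ee
\emph{There are constants $c,C>0$, depending only on $b$ and $\kappa$, such that
almost surely}
\be\label{main}
c\Lambda\le\liminf_{N\to\infty}\Delta_N\le\limsup_{N\to\infty}\Delta_N(D)\le C\Lambda .
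\ee
\emph{Moreover, $\Lambda=0$ if and only if $D$ is an integer and $K$ lies in a
$D$-dimensional affine subspace.} For every other self-similar set, no Brody
law arises, with any parameter or along any sequence of sample sizes.

(iii) \emph{For each $d$ and each noninteger $\beta>0$ there is an $\eta>0$ with
the following property. If $\mu$ is any probability measure on $\R^d$ whose
information dimension}
\[
D_1=\liminf_{r\to0}\frac{\av{\ln\mu(B(X,r))}}{\ln r}
\]
\emph{is at most $\beta+\eta$, then $\limsup_N\Delta_N(\beta)\ge\eta$ almost surely.}

(iv) \emph{On the Koch curves with rotation angle $0\le\theta\le\pi/2$,
Eq.~(\ref{main}) holds with $\min(D-1,2-D)$ in place of $\Lambda$ and with
absolute constants. For $0<\theta<\pi/2$ the NNSD has no limit as $N\to\infty$,
except possibly for a set of angles that can accumulate only at $\pi/2$.}

(v) \emph{There is an explicit family of densities on the unit square, indexed
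by $0\le q\le1$, whose NNSD converges almost surely to $P_B(S;q)$.}

Statements (ii) and (iv) are the main results. Statement (i) is obtained by the
renewal method of Lalley \cite{Lalley}, and $W_r$ is a form of the tangent
measure distribution of Bandt and Graf \cite{Graf}. In the proofs, $c$ and $C$
are positive constants that may change from line to line.

We start with a reduction that holds for every $\mu$. The expectation of
$F_N(r)$ is $\av{[1-\mu(B(X,r))]^{N-1}}$. Uniformly in $r$, it differs by
$O(1/N)$ from
\be\label{H}
H_N(r)=\av{\exp[-N\mu(B(X,r))]}.
\ee
The points counted by $F_N(r)$ are more than $r$ apart, so a ball of radius $r$
holds at most $3^d$ of them. Moving one sample point therefore changes $NF_N(r)$
by at most $3^d+1$. By the bounded differences inequality \cite{McDiarmid},
$F_N(r)$ deviates from its mean by more than $t$ with probability at most
$2\exp[-2Nt^2/(3^d+1)^2]$. We apply this to $F_N$ and its left limits at $N$
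equally spaced quantiles of $\av{F_N}$. Monotonicity in $r$ and the
Borel--Cantelli lemma then give
\be\label{conc}
\sup_{r>0}|F_N(r)-H_N(r)|=O\big(\sqrt{\ln N/N}\big)\quad\text{almost surely}.
\ee

To prove (i), let $\Phi$ be continuous on $[1/b,b]$. Put $u(r)=\av{\Phi(w(X,r))}$
for $r\le1$ and $u(r)=0$ for $r>1$, and define $e(r)$ by
\be\label{renewal}
u(r)=\sum_i\rho_i^D\,u(r/\rho_i)+e(r).
\ee
If $X=f_i(X')$ and $B(X,r)$ misses every $f_j(K)$ with $j\ne i$, then
$w(X,r)=w(X',r/\rho_i)$. So for small $r$, $|e(r)|$ is at most $2\max|\Phi|$
times the probability that the ball meets another piece.

By Schief's theorem \cite{Schief}, $O$ can be chosen to meet $K$. It then
contains the image of $K$ under the composition of the maps along some word $v$.
Suppose that $v$ occurs in the address of $X$ right after the $n$th letter,
$n\ge1$. Then the ball of radius $c\rho_{\min}^n$ about $X$ lies in $f_i(O)$,
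which misses the other pieces. The probability that there is no such occurrence
among the first $n$ letters decays exponentially in $n$. Hence $e(r)=O(r^p)$
for some $p>0$. Also, $e$ is bounded and has at most countably many
discontinuities, because the law of $|X-X'|$ has at most countably many atoms.
Thus $e$ is directly Riemann integrable in $\ln r$. With
$\chi=\sum_i\rho_i^D|\ln\rho_i|$, the renewal theorem \cite{Feller} gives, as
$r\to0$,
\be\label{limit}
u(r)=o(1)+
\begin{cases}
\chi^{-1}\int_0^1e(r')\,\d r'/r' & \text{(nonlattice)},\\[2pt]
\chi^{-1}|\ln\rho|\sum_{k\in\mathbb{Z}}e(\rho^kr) & \text{(lattice)}.
\end{cases}
\ee
In the lattice case the error is uniform over a period, because the bound on
$e$ is uniform. The main term in Eq.~(\ref{limit}) defines $\av{\Phi(W_r)}$.

The functions $w\mapsto e^{-\lambda w}$, $\lambda\ge0$, form a precompact family
on $[1/b,b]$. Therefore $H_N(r)-G_N(r)\to0$ as $r\to0$, uniformly in $N$. For
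$r\ge r_0$, with $r_0\le1$ fixed, both functions are at most $\exp(-Nr_0^D/b)$.
Together with Eq.~(\ref{conc}), this proves (i).

The mean spacing follows as well. By Eq.~(\ref{w}) and a union bound, almost
surely $\max_is_i\le C(\ln N/N)^{1/D}$ for large $N$. We integrate $F_N$ over
this range, use Eq.~(\ref{conc}), and apply dominated convergence to $H_N-G_N$
in the variable $N^{1/D}r$. The result is
\be\label{mean}
\bar s=[1+o(1)]\int_0^\infty G_N(r)\,\d r .
\ee
In the nonlattice case the limiting NNSD is therefore
\be\label{mixture}
P(S)=\av{\gamma WDS^{D-1}e^{-\gamma WS^D}},\qquad
\gamma=\left[\Gamma(1+1/D)\av{W^{-1/D}}\right]^D .
\ee
The formula of Ref.~\cite{SN1} is the special case in which $W$ is constant.

We turn to Eq.~(\ref{main}). By (i) it suffices to treat $G_N$. Write
$L_r(\lambda)=\av{e^{-\lambda W_r}}$, so that $G_N(r)=L_r(Nr^D)$, and
$v(r)=\Var W_r$. Taylor's formula about $m(r)$ gives
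\[
\left|L_r(\lambda)-e^{-\lambda m(1)}\right|
\le\tfrac12\lambda^2e^{-\lambda/b}v(r)+\lambda e^{-\lambda/b}|m(r)-m(1)|\le C\Lambda .
\]
This is the upper bound.

For the lower bound, suppose that $|G_N(r)-e^{-(r/a)^\beta}|\le\delta$ for all
$r$. We must show that $\Lambda\le C\delta$. Since $\Lambda\le b^2+b$, we may
assume that $\delta$ is small. The second derivative of $\ln L_r(\lambda)$ is
the variance of $W_r$ under the normalized weight $e^{-\lambda W_r}$. This weight
lies between $e^{-\lambda b}$ and $e^{\lambda b}$, so that variance is
$v(r)[1+O(\lambda)]$. Integrating twice, we obtain for small $\lambda$
\be\label{psi}
\psi_r(\lambda):=\ln\!\left[-\frac{\ln L_r(\lambda)}{\lambda}\right]
=\ln m(r)-\frac{\lambda\,v(r)}{2m(r)}\,[1+O(\lambda)].
\ee
Fix a small constant $\lambda_*$, depending only on $b$ and $\kappa$. In the
window $\lambda_*/\kappa\le Nr^D\le\kappa^2\lambda_*$, the function $G_N$ is
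bounded away from $0$ and $1$. Our assumption therefore gives, in this window,
\be\label{affine}
\psi_r(Nr^D)=(\beta-D)\ln r+\text{const}+O(\delta).
\ee
Take $r$ with $\lambda=Nr^D\in[\lambda_*/\kappa,\lambda_*]$. The radii $r$,
$r/\rho$ and $r/\rho^2$ lie in the window and have the same $W$. The second
difference of Eq.~(\ref{affine}) over these radii removes both fitting
parameters. By Eq.~(\ref{psi}) it leaves
\[
\frac{\lambda\,v(r)}{2m(r)}\left[(\kappa-1)^2+O(\lambda)\right]=O(\delta).
\]
For $\lambda_*$ small enough, this says that $v(r)=O(\delta)$. These radii cover
a full period, so the bound holds for all $r$. Equations (\ref{psi}) and
(\ref{affine}) now give $\ln m(r)=(\beta-D)\ln r+\text{const}+O(\delta)$ in the
window. Since $m(r/\rho)=m(r)$, it follows that
\be\label{fit}
(\beta-D)\ln\rho=O(\delta).
\ee
The window is three periods long, so $\ln m$ varies by only $O(\delta)$. This
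proves Eq.~(\ref{main}).

To decide when $\Lambda$ vanishes we need two classical theorems. Call a nonzero
measure $\nu$ on $\R^d$ $\beta$-uniform if $\nu(B(y,t))=t^\beta$ for all $y$ in
its support and all $t>0$. Then $\beta$ is an integer
\cite{Marstrand,Mattila}. Moreover, at $\nu$-almost every point, some sequence
of magnifications of $\nu$ converges to a multiple of Lebesgue measure on a
$\beta$-plane \cite{Preiss,Mattila}. We apply these theorems through the
following lemma, whose proof is a compactness argument of the kind used in
Refs.~\cite{Preiss,CPT}.

\emph{Let $X_n$ have law $\mu_n$ on $\R^d$, and let $M_n,a_n>0$. Suppose that for
every $t>0$}
\be\label{blow}
M_n\,\mu_n(B(X_n,ta_n))\to t^\beta\quad\text{in probability}.
\ee
\emph{Then there are points $x_n$ in the support of $\mu_n$ such that the
measures $A\mapsto M_n\mu_n(x_n+a_nA)$ converge locally, along a subsequence, to
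a $\beta$-uniform measure. In particular, $\beta$ is an integer.}

For the proof, rescale so that $a_n=1$ and put $\nu_n=M_n\mu_n$. Let $E_n$ be the
set of $x$ in the support with $|\nu_n(B(x,t))-t^\beta|\le1/k_n$ for all
$t\le2k_n$. By monotonicity in $t$, we can let $k_n\to\infty$ so slowly that
$p_n=1-\mu_n(E_n)$ satisfies $p_nk_n^\beta\to0$. A ball of radius $k_n$ that meets
$E_n$ has $\nu_n$-mass at most $(2k_n)^\beta+1$. Hence, by Fubini's theorem,
\begin{align*}
\int_{E_n}\nu_n(B(x,k_n)\setminus E_n)\,\d\mu_n(x)
&=\int_{E_n^c}\nu_n(B(y,k_n)\cap E_n)\,\d\mu_n(y)\\
&\le p_n[(2k_n)^\beta+1]\to0 .
\end{align*}
So we can choose $x_n\in E_n$ with $\nu_n(B(x_n,k_n)\setminus E_n)\to0$, and
translate $x_n$ to the origin. Then $\nu_n(B(0,t))\to t^\beta$, and a subsequence
converges to a nonzero measure $\nu$. The mass outside $E_n$ disappears in the
limit, so every $y$ in the support of $\nu$ is a limit of points $y_n\in E_n$.
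Comparing $B(y,t)$ with slightly larger and slightly smaller balls about $y_n$
gives $\nu(B(y,t))=t^\beta$. The lemma is proved.

Suppose now that $\Lambda=0$. Then $w(X,r)$ tends in probability to a constant
$m$. The lemma applies with $\mu_n=\mu$, $a_n\to0$ and $M_n=1/(ma_n^D)$, so $D$ is
an integer. For $x\in K$ and $r\le1$, the set $K\cap B(x,r)$ contains a similar
copy of $K$ of diameter at least $\rho_{\min}r$. This property passes to the
support of the limit $\nu$. Indeed, the copies converge along subsequences, and
the lower bound in Eq.~(\ref{w}) places their limits in the support. For the
same reason it passes to the flat magnification of $\nu$. Thus a $D$-plane
contains a copy of $K$. Conversely, if $K$ lies in a $D$-plane, then $\mu$ is
normalized Lebesgue measure on $K$, and $\Lambda=0$ by the Lebesgue density
theorem. This completes the proof of (ii).

For general measures there is no periodicity to exploit, and we compare two
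sample sizes instead. Fix $d$ and a noninteger $\beta$. We claim that there is a
$\delta\in(0,1)$ such that, for all $\mu$ and $N$,
\be\label{double}
\left.\begin{aligned}
&\sup_r|H_N(r)-e^{-(r/a)^\beta}|\le\delta\\
&\sup_r|H_{2N}(r)-e^{-(r/a')^\beta}|\le\delta
\end{aligned}\right\}
\quad\Longrightarrow\quad (a/a')^\beta<2-\delta .
\ee
If not, take counterexamples with $\delta\to0$, and set $Y=N\mu(B(X,ta))$. Then
$\av{e^{-Y}}\to e^{-t^\beta}$, while
$\av{e^{-2Y}}=H_{2N}(ta)\le e^{-2t^\beta}+o(1)$. The variance of $e^{-Y}$ thus
tends to zero, and $Y\to t^\beta$ in probability for every $t$. This contradicts
the lemma.

Now let $\eta\le\delta$ and suppose that $\limsup_N\Delta_N(\beta)<\eta$. (By
Eq.~(\ref{conc}), this limit superior is almost surely a constant.) For all large
$N$, $H_N$ is within $\eta$ of a function $e^{-(r/a_N)^\beta}$. Along powers of
two, Eq.~(\ref{double}) gives
\[
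a_N\ge cN^{-1/\beta'},\qquad \beta'=\beta/\log_2(2-\delta)>\beta .
\]
Fix $t>0$. For small $r$, let $N$ be the largest power of two with
$r\le tcN^{-1/\beta'}$. Then $H_N(r)\ge1-t^\beta-\eta$, so the event
$\mu(B(X,r))>1/N$ has probability at most $2(t^\beta+\eta)$. Outside this event
$\ln\mu(B(X,r))/\ln r\ge\beta'-o(1)$, and the ratio is never negative. Letting
$r\to0$ and then $t\to0$, we find $D_1\ge(1-2\eta)\beta'$. This exceeds
$\beta+\eta$ when $\eta$ is small enough, which proves (iii).

We come to the Koch family. Identify $\R^2$ with $\mathbb{C}$, and put
$\tau=\tan(\theta/2)$, $\zeta=(1+i\tau)/2$, and
\be\label{koch}
f_1(z)=\zeta\bar z,\qquad f_2(z)=\zeta+\bar\zeta\bar z .
\ee
The four maps $f_i\circ f_j$ are the usual Koch similarities with rotation angle
$\theta$. Here $\rho^2=(1+\tau^2)/4$ and $\kappa=2$. The quantity $D-1$ is
comparable to $\tau^2$, and $2-D$ is comparable to
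\[
\varepsilon=1-2\rho^2=(1-\tau^2)/2 .
\]
Let $T$ be the triangle with vertices $0,1,\zeta$. Its images under the $2^n$
compositions of length $n$ are the level-$n$ triangles. They have disjoint
interiors, diameter $\rho^n$ and mass $2^{-n}$. The curve is parametrized by
$z(t)=f_1(z(2t))$ for $0\le t\le1/2$ and $z(t)=f_2(z(2t-1))$ for $1/2\le t\le1$,
and $X=z(t)$ with $t$ uniform.

The constant $b$ can be chosen independently of $\theta$. Indeed, if
$\rho^{n+1}<r\le\rho^n$, then $B(x,r)$ contains a level-$(n+1)$ triangle, so
$w\ge1/2$. For $\tau$ bounded away from zero the ball meets boundedly many
level-$n$ triangles, which bounds $w$ above. For small $\tau$ the upper bound
follows from Eq.~(\ref{R}) below. By (ii), the first part of (iv) thus reduces
to showing that $\Lambda$ is comparable to $\min(\tau^2,\varepsilon)$. The cases
$\tau=0$ and $\tau=1$ are a segment and a solid triangle, where $\Lambda=0$.

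Consider first small $\tau>0$, and the chord ratio
\[
R(t,t')=\frac{|z(t')-z(t)|}{|t'-t|^{1/D}} .
\]
Two moves leave $R$ unchanged. If $t$ and $t'$ lie in the same half of $[0,1]$,
we may map that half affinely onto $[0,1]$. If both lie within $1/8$ of $1/2$, we
may multiply their displacements from $1/2$ by four. The second move is allowed
because $f_1\circ f_1$ and $f_2\circ f_2$ are homotheties of ratio $\rho^2$
about $0$ and $1$. Finitely many moves, independent of $\tau$, bring any pair to
a separation of at least $1/8$.

As affine maps of $\R^2$, $f_1$ and $f_2$ depend polynomially on $\tau$, and
they remain contractions for complex $\tau$ near $(-1,1)$. So the coordinates of
$z(t)$ are analytic in $\tau$, uniformly in $t$. For $|\tau|<1$ the curve is
simple, so $R$ is bounded away from zero on pairs separated by at least $1/8$.
It follows that $\ln R(t,t')$ is analytic and bounded in a complex neighborhood
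of each $\tau\in(-1,1)$, uniformly over \emph{all} pairs.

Changing the sign of $\tau$ conjugates $z$. Hence
$z(t)=t+i\tau y(t)+\tau^2x(t)+O(\tau^3)$, with $x$ and $y$ real and continuous
and $x(0)=x(1)=0$. At first order Eq.~(\ref{koch}) gives
$y(t)=\|t\|-\frac12y(2t\bmod1)$, where $\|t\|$ is the distance to the nearest
integer. So $y$ is the alternating Takagi function,
\be\label{takagi}
y(t)=\sum_{k\ge0}(-1/2)^k\,\|2^kt\| .
\ee
Using $1/D=1-\tau^2/(2\ln2)+O(\tau^4)$, we obtain, uniformly over all pairs,
\be\label{R}
R(t,t')=1+\tau^2g(t,t')+O(\tau^4),
\ee
where $g$ is bounded and symmetric, and for $h>0$
\be\label{g}
g(t,t+h)=\frac{x(t+h)-x(t)}{h}+\frac{[y(t+h)-y(t)]^2}{2h^2}+\frac{\log_2h}{2}.
\ee
Moreover, $g(t,t')-g(t,t'')\to0$ uniformly as $(t''-t)/(t'-t)\to1$. To see this,
apply the moves to the longer of the two nested intervals, and use the uniform
continuity of $g$ away from the diagonal.

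The point $z(t')$ lies in $B(z(t),r)$ precisely when $|t'-t|R^D\le h$, where
$h=r^D$. By Eq.~(\ref{R}), this is automatic for $|t'-t|\le h(1-C\tau^2)$ and
impossible for $|t'-t|>h(1+C\tau^2)$. In between, $g(t,t')=g(t,t\pm h)+o(1)$.
Therefore
\[
w(z(t),r)=2-\tau^2[g(t,t+h)+g(t,t-h)]+o(\tau^2),
\]
uniformly in $h$ and in $2h\le t\le1-2h$. In particular $W_r=2+O(\tau^2)$, so
$\Lambda\le C\tau^2$.

For the lower bound we average over $t$, replace $h$ by $h_n=2^{-n}h$, and let
$n\to\infty$. The first term of Eq.~(\ref{g}) contributes $x(1)-x(0)=0$. The end
intervals are negligible, since $y$ has modulus of continuity $O(h|\ln h|)$. The
function $\|t\|-1/4$ contains only odd harmonics, so the increments of different
terms of Eq.~(\ref{takagi}) are orthogonal. Direct integration gives
\[
\sigma(h):=\frac1{h^2}\int_0^1(\|t+h\|-\|t\|)^2\,\d t
=\frac{\|h\|^2-\frac43\|h\|^3}{h^2}.
\]
We conclude that
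\be\label{V}
m(r)=2-\tau^2V(r^D)+o(\tau^2),\qquad
V(h)=\lim_{n\to\infty}\Big[\sum_{k\ge0}\sigma(2^kh_n)+\log_2h_n\Big].
\ee
Now $\sigma(h)=1-4h/3$ for $h\le1/2$. Also $\sigma(2^k)=0$ for $k\ge0$, and
$\sigma(2^k/3)=\frac59\,4^{-k}$ for $k\ge1$. Summing the geometric series gives
$V(1)=-4/3$ and $V(1/3)=8/27-\log_23$. Hence
\be\label{osc}
m(1)-m(3^{-1/D})=\left(\tfrac{44}{27}-\log_23\right)\tau^2+o(\tau^2).
\ee
The coefficient is not zero, because $\log_23$ is irrational. So
$\Lambda\ge c\tau^2$ for small $\tau$.

Consider next small $\varepsilon>0$. Removing $f_1(T)$ and $f_2(T)$ from $T$
leaves a thin triangular gap with vertices $\rho^2$, $1-\rho^2$ and $\zeta$. Its
base is $\varepsilon$, and it takes up a fraction $\varepsilon$ of the area $|T|$.
Each level-$k$ triangle contains a copy of it, which we call a level-$k$ gap. Let
$T_n$ be the union of the level-$n$ triangles, and $\mu_n$ the uniform measure on
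$T_n$. For $\rho^{n+1}<r\le\rho^n$, let $\ell(x)$ be the fraction of the disk
$B(x,r)$ that lies outside $T_n$.

Passing from $\mu_k$ to $\mu_{k+1}$ moves a fraction $\varepsilon$ of the mass
within each level-$k$ triangle. For $k\ge n$, at most $C\rho^{n-k}$ of these
triangles meet the boundary of the disk. Since $2\rho$ is close to $\sqrt2$,
summing over $k$ shows that $\mu$ and $\mu_n$ differ on the disk by
$O(\varepsilon2^{-n})$. We also have $|T_n|=2^n\rho^{2n}|T|$ and
$(r/\rho^n)^{2-D}=1+O(\varepsilon)$. Thus
\be\label{well}
w(x,r)=\frac{\pi}{|T|}\,[1-\ell(x)]+O(\varepsilon).
\ee

Let $\ell_j$ be the contribution to $\ell$ of the gaps of level $k=n-j$, where
$1\le j\le n$. The disk meets boundedly many of them, each of width at most
$\varepsilon\rho^k$. So $\ell_j\le C\min(1,\varepsilon\rho^{-j})$. There are
$2^k$ such gaps, and at most $C\rho^{-j}$ level-$n$ triangles come within $r$ of
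any one of them. So $\ell_j(X)\ne0$ with probability at most $C(2\rho)^{-j}$. By
the same count, the disk leaves $T$ with probability $o(1)$ as $r\to0$.
Minkowski's inequality gives
\be\label{L2}
\av{\ell^2}^{1/2}\le C\sum_{j\ge1}\min(1,\varepsilon\rho^{-j})\,(2\rho)^{-j/2}+o(1)
\le C\sqrt\varepsilon+o(1).
\ee
In the last step we used that the terms decrease geometrically on both sides of
the index at which $\rho^j$ is comparable to $\varepsilon$. At that index,
$(2\rho)^{-j}=\rho^j(1-\varepsilon)^{-j}\le C\varepsilon$. Equations
(\ref{well}) and (\ref{L2}) give $\Var W_r\le C\varepsilon$.

For the reverse inequality, choose $j$ with $100\le\varepsilon\rho^{-j}\le200$,
and let $k=n-j$. A long side of a level-$k$ gap is the base of a level-$(k+2)$
triangle. The base of any triangle carries the bases of two triangles two levels
further down. So four level-$(k+6)$ triangles stand on this side, each covering
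nearly a quarter of it. Take the second one, counting from the wide end. Along
its base the gap is wider than $40r$, and the ends of the gap are far away on
the scale $r$.

This triangle contains at least $2^{j/2}$ triangles that also stand on the side
and whose level is $n+10$ or $n+11$, according to parity. Every point $x$ of
these is within $\rho^9r<r/20$ of the gap. Hence $B(x,r)$ contains a disk of
radius $r/4$ that lies in the gap, and $\ell(x)\ge1/16$. Summing over the $2^k$
gaps, we see that this event has probability at least
\[
2^k\,2^{j/2}\,2^{-n-11}=2^{-11-j/2}\ge2^{-11}\rho^j\ge c\varepsilon .
\]
On the other hand $\av{\ell}\le C\sqrt\varepsilon+o(1)$ by Eq.~(\ref{L2}). So
$\Var\ell\ge c\varepsilon$, and Eq.~(\ref{well}) gives
$\Var W_r\ge c\varepsilon$.

We must still bound the oscillation of $m$, which is easiest in Fourier space.
Let $\mathcal{C}(r)$ be the probability that $|X-X'|\le r$, so that
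$\mathcal{C}(r)=r^D[m(r)+o(1)]$. Define
\[
I(r)=\frac{1}{4\pi r^2}\av{e^{-|X-X'|^2/4r^2}}
=\int|\hat\mu(\xi)|^2e^{-r^2|\xi|^2}\frac{\d^2\xi}{(2\pi)^2}.
\]
The expectation equals $\int_0^\infty\mathcal{C}(rt)\,\frac t2e^{-t^2/4}\,\d t$.
So $r^{2-D}I(r)$ is bounded by an absolute constant, and up to $o(1)$ it is
invariant under $r\to\rho r$. Since $\rho^{D-2}=1/(1-\varepsilon)$, we get
$I(\rho r)-I(r)\le C\varepsilon r^{D-2}$ for small $r$. The Fourier weight of
this difference is nonnegative, and it is at least $c$ for $1\le r|\xi|\le2$.
Therefore
\be\label{shell}
\int_{k\le|\xi|\le2k}|\hat\mu(\xi)|^2\,\d^2\xi\le C\varepsilon\,k^{2-D}
\quad\text{for all large }k .
\ee
In the same way, $\mathcal{C}(r)/\pi r^2$ is the integral of $|\hat\mu|^2$
against the weight $2J_1(r|\xi|)/r|\xi|$. (This holds at the continuity points of
$\mathcal{C}$, and hence everywhere, as the integral is continuous in $r$.) For
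$\rho r\le r'\le r$, the weights for $r$ and $r'$ differ by at most
$C\min\{(r|\xi|)^2,(r|\xi|)^{-3/2}\}$. Summing Eq.~(\ref{shell}) over dyadic
shells, we find
\[
\left|\frac{\mathcal{C}(r)}{r^2}-\frac{\mathcal{C}(r')}{r'^2}\right|
\le[C\varepsilon+o(1)]\,r^{D-2}.
\]
Since $(r'/r)^{D-2}=1+O(\varepsilon)$, this gives
$|m(r)-m(r')|\le C\varepsilon$. So $\Lambda$ is comparable to $\varepsilon$ near
the Wigner end.

On the remaining compact range of $\tau$, $\Lambda$ is bounded above by $b^2+b$.
It is also bounded away from zero. Otherwise there would be curves with
$\Lambda_n\to0$ and dimensions $D_n\to D\in(1,2)$. Taking $a_n$ small enough and
$M_n=1/[m_n(1)a_n^{D_n}]$, we would obtain Eq.~(\ref{blow}) with $\beta=D$,
contrary to the lemma. This proves the first part of (iv).

For the second part, let $\mathcal{C}_{12}(r)$ be the probability that
$|f_1(X)-f_2(X')|\le r$. Then
$2\mathcal{C}(r)=\mathcal{C}(r/\rho)+\mathcal{C}_{12}(r)$, and iteration gives
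\[
m(r)=\tfrac12\sum_{k\in\mathbb{Z}}(\rho^kr)^{-D}\,\mathcal{C}_{12}(\rho^kr).
\]
We compute the $n$th Fourier coefficient of $m$, as a periodic function of
$\ln r$, by unfolding the sum and integrating by parts. It is a nonzero multiple
of
\be\label{cn}
c_n(\tau)=\int_0^{1/2}\d t\int_{1/2}^1\d t'\,
\left[(t'-t)\,R(t,t')^D\right]^{-1-2\pi in/\ln2}.
\ee
The function $1/(t'-t)$ is integrable on this square, and $\ln R$ is uniformly
analytic. So $c_n$ is analytic on $-1<\tau<1$. By Eq.~(\ref{osc}), $m$ is not
constant for small $\tau>0$. It is then not almost everywhere constant either,
because $r^Dm(r)$ is nondecreasing. Hence some $c_n$ with $n\ne0$ does not vanish
identically, and its zeros cannot accumulate in $(-1,1)$.

Let $\tau\in(0,1)$ not be one of these zeros, and suppose that the NNSD has a
limit. For $\lambda>0$, take the sample sizes $N=\lfloor\lambda2^k\rfloor$. By
Eqs.~(\ref{law}) and (\ref{mean}), $F_N(\rho^kr)\to L_r(\lambda r^D)$ and
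$\bar s/\rho^k\to a(\lambda)$, where
$a(\lambda)=\int_0^\infty L_r(\lambda r^D)\,\d r$. So the function
$L_r(\lambda r^D)$ of $S=r/a(\lambda)$ is the same for all $\lambda$, up to null
sets. As $r\to0$ we have $1-L_r(\lambda r^D)=\lambda r^D[m(r)+o(1)]$. By
periodicity, $\lambda a(\lambda)^Dm(a(\lambda)S)$ is therefore independent of
$\lambda$. Averaging over a period in $\ln S$ shows that $\lambda a(\lambda)^D$ is
constant. Then $a(\lambda)$ takes every positive value, and $m$ is almost
everywhere constant. This contradicts $c_n(\tau)\ne0$, and (iv) is proved.

We now construct the exact crossover. By (iii), its dimension must exceed $q+1$
when $0<q<1$, and we keep the dimension equal to two throughout. If $\mu$ has a
density $f$ in the plane, the Lebesgue differentiation theorem gives the standard
limit
\be\label{ac}
H_N(t/\sqrt N)\to\av{\exp[-\pi t^2f(X)]} .
\ee
Put $\alpha=(q+1)/2$, and let $Z$ be the positive stable variable with
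$\av{e^{-\lambda Z}}=e^{-\lambda^\alpha}$ \cite{Feller}. For $\alpha=1$ this means
$Z=1$. By uniqueness of the Laplace transform, the limit (\ref{ac}) is a Brody law
with parameter $q$ if and only if $f(X)$ has the law of a multiple of $Z$. The
same mixing identity is used for Weibull lifetimes in survival analysis
\cite{Hougaard}.

To realize this law, let $Q$ be the quantile function of $Z$. Note that
$\av{1/Z}=\int_0^\infty e^{-\lambda^\alpha}\d\lambda=\Gamma(1+1/\alpha)$. With
$U$ and $U'$ independent and uniform on $(0,1)$, define
\be\label{model}
X=\left(\frac{1}{\Gamma(1+1/\alpha)}\int_0^U\frac{\d u}{Q(u)},\ U'\right).
\ee
This point lies in the unit square, and the density at $X$ is
$\Gamma(1+1/\alpha)Q(U)$. Equations (\ref{conc}) and (\ref{ac}) give
\[
F_N(t/\sqrt N)\to\exp\left\{-[\pi\Gamma(1+1/\alpha)]^\alpha\,t^{q+1}\right\}.
\]
The open disks of radius $s_i/2$ about the sample points are disjoint and lie in
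a fixed bounded region, so $\sum_is_i^2\le C$. The numbers $\sqrt Ns_i$ thus have
a bounded second moment, and $\sqrt N\bar s$ converges to the mean of the limit
law. The scaled spacings therefore converge in distribution to $P_B(S;q)$, which
proves (v). At $q=1$ the points are uniform in the square. As $q$ decreases, the
density becomes more uneven, and at $q=0$ these planar points have exactly
Poisson spacings.

These results change the reading of the Brody parameter that was suggested for
quantum chaos in Ref.~\cite{SN1}. As an approximation, the formula $q=D-1$ is
justified whenever the lacunarity is small. By Eq.~(\ref{main}), no other choice
of $q$ improves the error by more than a constant factor. By Eq.~(\ref{fit}), a
fit with small error $\delta$ has $(q+1)/D=1+O(\delta)$. This accounts
qualitatively for the good numerical fits on the Koch curves. The error does not
go away with more points, however, and at both ends of the family it grows
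linearly with the change of dimension. Near the Poisson end it comes from the
log-periodic oscillation (\ref{osc}). Near the Wigner end, the points that border
wide gaps already produce an error of that order.

As an exact statement, the identification of a noninteger $q+1$ with the
dimension fails for every measure in every Euclidean space. By (iii), it cannot be
recovered by passing to overlapping, self-affine or random fractals, or to
independent points drawn from the invariant measure of a chaotic map. Finite
ambient dimension is essential here. Hilbert space contains curves whose chords
have length $|t-t'|^{1/D}$ \cite{vNS}, and on them the Brody law is exact because
the spacings are powers of spacings on a line. Finally, the model (\ref{model})
shows that a perfect Brody histogram need not signal fractal geometry, or any
repulsion, since independent points with a nonuniform density produce one.

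Some questions remain. The gap $\eta$ in (iii) and the lower constant in (iv)
come from compactness and are not explicit. We have not shown that the exceptional
set of Koch angles is empty. We also do not know whether an exact Brody law can
occur for a measure whose information dimension is noninteger and larger than
$q+1$. By (ii), such a measure cannot be the uniform measure on a self-similar
set with the open set condition.

\end{document}
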